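# Subpolynomial Nearest Neighbor Searching for Boundary Sites in a Dynamic Simple Polygon

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study exact geodesic nearest neighbor searching in a simple polygon that changes by the insertion of barriers, that is, segments attached to its boundary. De Berg and Staals introduced this problem and gave a data structure with amortized update time and expected query time $\tilde O(N^{3/4})$, where $N$ is the size of the instance. For a fixed polygon, both operations take only polylogarithmic time. We ask whether a changing domain really forces polynomial time.

We show that it does not when the sites lie on the boundary of the polygon or on the barriers. For such sites, even with additive weights, we give a deterministic near-linear size data structure that supports barrier insertions, site insertions, site deletions, and queries at arbitrary points in $2^{O(\sqrt{\log N\log\log N})}$ worst-case time. It also handles barrier deletions, in amortized time, if the updates are known in advance. For $n$ interior sites, either guarantee would give a polynomially faster algorithm for Hopcroft's problem: unless such an algorithm exists, operations take $n^{1/3-o(1)}$ time. The amortized complexity of the insertion-only problem with interior sites remains open.

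## 1 Introduction

Let $S$ be a set of $n$ sites in a simple polygon $P$ with $m$ vertices, and measure distances along shortest paths in $P$. A nearest neighbor query asks for the site closest to a given point of $P$. If nothing changes, point location in the geodesic Voronoi diagram [3] answers such queries in logarithmic time using linear space.

Changes to the sites are well understood. Chan [7] obtained polylogarithmic update and query times in the plane, and Agarwal, Arge, and Staals [2] did so in a simple polygon. More recently, Brewer and Wang [6] considered additively weighted sites in a simple polygon, and van der Laan, Staals, and Theunissen [18] considered approximate queries in a polygon with holes. In all of these results the domain is fixed.

Much less is known when the domain changes. Goodrich and Tamassia [13] support shortest path and ray shooting queries in a dynamic connected subdivision in $O(\log^2 m)$ time. Ishaque and Tóth [17] and Oh and Ahn [21] maintain geodesic convex hulls while barriers are added. For nearest neighbors, the only published result we know of is due to de Berg and Staals [5]. They allow the insertion of sites and of *barriers*: segments that start on the boundary and otherwise lie in the interior of the polygon. Their amortized update time and expected query time are $\tilde O((n+m)^{3/4})$, where $\tilde O$ hides polylogarithmic factors. They point out the gap to the polylogarithmic bounds for a fixed domain, and they leave deletions for future work.

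**Challenges.** A single barrier can change the whole Voronoi diagram. De Berg and Staals therefore keep a static structure for an old polygon. If $k$ barriers have been inserted since, they split a query into $O(k)$ restricted queries in that structure. Any such scheme pays about $N/k$ per update and $k$ per query on an instance of size $N$, so it cannot go below $\sqrt N$, however fast the restricted queries are.

To do better, we must preprocess the $k$ changes in time about $k$, without touching the old sites, so that a query needs only a few old queries. There are two difficulties. First, the paths from the query point to one group of old sites may wind around a long convex chain of new vertices, and each vertex needs its own query. Second, there are at least $k$ groups, and we must find the right one without trying them all.

**Our results.** We resolve both difficulties for sites that lie on the boundary, which includes both sides of every barrier. Such sites model, for example, the exits of a floor plan to which walls are added. They may have additive weights, and the query point may be anywhere in the polygon. Let $N$ bound the initial size of the instance plus the number of updates.

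1. We support barrier insertions, site insertions, site deletions, and queries in $2^{O(\sqrt{\log N\log\log N})}$ worst-case time, deterministically and in $\tilde O(N)$ space. Alternatively, for any fixed $\varepsilon>0$, queries take polylogarithmic time and updates take $O(N^\varepsilon)$ time (Theorem 5).
2. If the updates are known in advance, we also support barrier deletions, with the same bounds in the amortized sense (Theorem 6).
3. Neither result extends to interior sites unless Hopcroft's problem can be solved polynomially faster than $n^{4/3}$. In that setting the time per operation is $n^{1/3-o(1)}$, even for approximate answers (Theorem 16).

To our knowledge, these are the first subpolynomial bounds for geodesic nearest neighbor searching in a changing domain. We do not improve the bounds of [5] for interior sites, and our lower bound does not cover amortized insertion-only structures.

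We take from [5] the idea of querying an old structure from the last new vertex on a path. Storing Voronoi information for canonical intervals of sites is as in Aronov et al. [4]. Our way of choosing between two halves of an interval follows the bridges of Overmars and van Leeuwen [23]. The recursion, which loses a polylogarithmic factor per level, resembles that of Charalampopoulos et al. [10] for planar distance oracles. The new ingredients are a bound showing that $O(k\log k)$ cuts in the list of sites make every chain of new vertices short (Lemma 9), and a way to combine groups of sites that are accessible only through queries (Theorem 4).

**Organization.** Section 2 collects the geometric and algorithmic tools. Section 3 states the guarantees of our two components and derives the upper bounds from them. Sections 4 and 5 describe the components, and Section 6 treats interior sites. Section 7 lists open problems.

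## 2 Preliminaries

We regard $P$ as cut open along its barriers. It is then a closed topological disk, and its boundary $\partial P$ runs along both sides of each barrier. A point on a barrier is always given together with its side. A *corner* is a vertex of this disk, so one point of the plane may carry several corners. The interior angle of a corner is at most $2\pi$, and the corner is *reflex* if the angle exceeds $\pi$.

We call the counterclockwise direction along $\partial P$ *forward*, and write $[a,b]$ for the arc that runs forward from $a$ to $b$. Starting at a fixed point of the initial boundary gives a linear order on $\partial P$. Barrier insertions preserve this order.

Until Section 6, the sites are distinct points of $\partial P$, none of them at the root of a barrier. We view $S$ as a list sorted along $\partial P$, and an *interval* is a set of consecutive sites. Let $\pi(p,q)$ be the shortest path from $p$ to $q$, and let $d(p,q)$ be its length. A site $s$ has a real weight $w(s)$, and we put $f_s(x)=w(s)+d(s,x)$. For a nonempty set $A\subseteq S$, let $f_A(x)=\min_{s\in A}f_s(x)$, and let $\mathrm{NN}(x,A)$ be the *first* site of $A$ that attains this minimum. With this rule, we need no assumption that excludes ties.

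We use the following standard properties of shortest paths in a simply connected polygon (see, e.g., [3, 15, 19]).

- **(G1)** Shortest paths are unique, and a path is shortest if and only if it is locally shortest. A shortest path is polygonal. It *bends* only at reflex corners, where its two edges enclose an angle larger than $\pi$, measured inside $P$.
- **(G2)** For a corner $v$ and a point $p\ne v$, let $\theta_v(p)$ be the angle, measured inside $P$, from the boundary edge that leaves $v$ forward to the first edge of $\pi(v,p)$. As $y$ moves forward once around $\partial P$, starting at $v$, the angle $\theta_v(y)$ does not decrease. By (G1), $\pi(p,y)$ bends at $v$ if and only if $|\theta_v(p)-\theta_v(y)|>\pi$.
- **(G3)** For distinct $a,z\in\partial P$, the path $\pi(a,z)$ divides $P$ into closed sets $P[a,z]\supseteq[a,z]$ and $P[z,a]\supseteq[z,a]$ whose intersection is $\pi(a,z)$. Each set contains the shortest path between any two of its points. If $[a',z']\subseteq[a,z]$, then $P[a',z']\subseteq P[a,z]$.
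- **(G4)** If $s$ precedes $t$ on $[a,z]$ and $x$ precedes $y$ on $\pi(a,z)$, then $\pi(s,y)$ and $\pi(t,x)$ meet, since their endpoints alternate around $P[a,z]$.

**A dynamic shortest path data structure.** The structure of Goodrich and Tamassia [13] stores a connected planar subdivision of size $m$ in $O(m)$ space. It supports the insertion and deletion of vertices and edges, ray shooting, and shortest path queries, each in $O(\log^2m)$ worst-case time. A shortest path is returned as balanced trees on its edges, with the lengths of the subchains. We can thus binary search over its vertices, and find the point at a given distance along it. We also keep the boundary edges and the sites in balanced trees, so that we can compare positions on $\partial P$, find the boundary point at a given arc length, and convert between sites and ranks.

We need these operations for earlier versions of $P$ and $S$ too. To this end, we store the history of every memory cell in a search tree, and let queries write only to private scratch memory. This costs a factor $O(\log N)$. Hence, all of the above operations, which we call *primitives*, take $\tilde O(1)$ time in any version, and the histories use $\tilde O(N)$ space. From here on, $\tilde O$ hides a factor $\log^cN$ for an absolute constant $c$.

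**Parametric search.** We use the real RAM, in which roots of polynomials of constant degree can be computed exactly. Call an algorithm *algebraic* in a constant number of real parameters if, in each run, every number it computes is a semialgebraic function of these parameters of constant description complexity. The coefficients may be any numbers that do not depend on the parameters, and the parameters may influence the run only through comparisons. The primitives are algebraic in their query points: each geometric test involves $O(1)$ points, and each length is a constant plus $O(1)$ terms that depend on the query points.

**Lemma 1** (Megiddo [20]). *Let $\phi$ be a monotone integer-valued function on a real interval, evaluated in time $T$ by an algorithm that is algebraic in the argument. For any $j$, we can compute the set $\{t:\phi(t)\le j\}$, including whether it contains its endpoint, in $O(T^2)$ time. If $\phi$ depends on a second parameter and the evaluation is algebraic in both, then this search is algebraic in the second parameter.*

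*Proof.* We simulate the evaluation for all $t$ in an open interval, outside of which we already know whether $\phi(t)\le j$. The outcome of a comparison changes at $O(1)$ values of $t$. We evaluate $\phi$ at these values and, by monotonicity, shrink the interval to lie between two consecutive ones. At the end, $\phi$ is constant on the interval, and the set is determined. If there is a second parameter, each critical value is a semialgebraic function of it of constant complexity. So is each number computed in an evaluation at a critical value. ∎

## 3 Overview of the data structure

We solve a more general problem, which is closed under the recursion that we use.

**Definition 2.** A *range query* consists of a point $q\in P$ and a nonempty interval $I$ of $S$, given by two ranks, and asks for $\mathrm{NN}(q,I)$. A *range structure* for $(P,S)$ is a static data structure that answers range queries by an algorithm that is algebraic in $q$.

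Our two components together turn a range structure for an old state into a range structure for a newer state. Their construction time depends on the number of updates between the states, and only polylogarithmically on $N$.

The Run data structure partitions the new list of sites into intervals, which we call *runs*. It answers range queries that stay within one run. Section 4 proves the following.

**Theorem 3.** *Let $(P',S')$ arise from $(P,S)$ by $k\geq1$ updates, each a barrier insertion, a site insertion, or a site deletion. Suppose that we have a range structure for $(P,S)$ with query time $Q$. In $\tilde O(k)$ time we can partition $S'$ into $O(k\log N)$ runs such that any range query in $P'$ whose interval lies within one run can be answered in $\tilde O(Q)$ time, by an algorithm that is algebraic in the query point.*

The Sweep data structure extends such queries to arbitrary intervals. It never lists the sites of a run. Section 5 proves the following.

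**Theorem 4.** *Let $S$ be partitioned into $r$ runs. Suppose that range queries within one run can be answered in time $T$ by an algorithm that is algebraic in the query point. Then we can build a range structure for $(P,S)$ with query time $\tilde O(T)$ in $\tilde O(rT^4)$ time, using $O(r\log N)$ additional space.*

The factor $T^4$ appears only in the construction time. The query time grows by just a polylogarithmic factor when we apply both theorems, so we can apply them repeatedly.

**Theorem 5.** *Let $P$ be a simple polygon with additively weighted sites on its boundary. Let $N$ be a given bound on the initial number of vertices and sites plus the number of updates, and let $1\le L\le\log N$ be an integer. There is a deterministic data structure with $\tilde O(N)$ space and preprocessing time that*

- *answers a nearest neighbor query, or any range query, in $(\log N)^{O(L)}$ worst-case time, and*
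- *inserts a barrier, inserts a boundary site, or deletes a site in $N^{1/L}(\log N)^{O(L)}$ worst-case time.*

*For $L=\lceil\sqrt{\log N/\log\log N}\,\rceil$, both bounds are $2^{O(\sqrt{\log N\log\log N})}$.*

*Proof.* Let $B=\lceil N^{1/L}\rceil$ and $\Delta_i=B^{L-i}$ for $0\le i\le L$. We measure time by the number of updates so far. We keep range structures at levels $0,\dots,L$. The structure at level $0$ describes the initial state. We build it during preprocessing with Theorem 4, using one run per site, so that $T=\tilde O(1)$. At time $0$ it serves as the finished structure of every level.

Let $1\le i\le L$. At each time $\tau>0$ that is a multiple of $\Delta_i$, we start building a new level $i$ structure for the state at time $\tau$. We apply Theorems 3 and 4 to the latest finished structure of level $i-1$, which we call its *base*. As usual [22], we spread the work evenly over the $\Delta_i$ updates $\tau,\dots,\tau+\Delta_i-1$. Later updates do not disturb this work, because finished structures never change and the primitives are available in every version. Since $\Delta_L=1$, level $L$ describes the current state after every update. We answer queries there.

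Let $Q_i$ bound the query time at level $i$. We have $Q_0=\tilde O(1)$ and $Q_i=\tilde O(Q_{i-1})$, so $Q_i=(\log N)^{O(L)}$ for all $i$.

The base of a level $i$ structure started at time $\tau$ describes a time that is at least $\tau-2\Delta_{i-1}$. For $i=1$ this holds because $\Delta_0\ge N$. So we apply Theorem 3 with $k\le2B\Delta_i$, and the construction takes $B\Delta_i(\log N)^{O(L)}$ time. This is $B(\log N)^{O(L)}$ per update, also after summing over all levels.

At any moment, each level has one latest finished structure and at most one under construction. Each depends on a chain of at most $L$ bases. All other structures are released, a little at each update. So $O(L^2)$ structures of size $\tilde O(N)$ are in use. ∎

We now allow a barrier to be deleted, provided that no site lies on it and no other barrier is attached to it. Here a barrier is attached to the original boundary, or to the unique barrier that contains its root as a non-root point. We use the standard divide and conquer over time for offline problems (see, e.g., [11]).

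**Theorem 6.** *Suppose that the updates, which may now include barrier deletions, are known in advance. Then all of them can be processed in $N^{1+1/L}(\log N)^{O(L)}$ total time, while online queries take $(\log N)^{O(L)}$ time each.*

*Proof.* Build a $B$-ary tree of depth $L$ over the sequence of states, so that a node at depth $i$ covers at most $\Delta_i$ consecutive states. The *state of a node* consists of the barriers and sites present in all states that it covers. This is a valid instance, because an object is present only while the barrier that carries it is present.

An object in the state of a node at depth $i$, but not in the state of its parent, is inserted or deleted within the parent's time span. So the node's state arises from the parent's by at most $\Delta_{i-1}$ insertions. We perform them in their original order, so every barrier precedes the objects that it carries.

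We traverse the tree depth first. We update the structures for the primitives by insertions on the way down and by deletions on the way up. At the root we build a range structure with one run per site. At every other node we build one from that of its parent, using Theorems 3 and 4. There are $O(N/\Delta_i+1)$ nodes at depth $i$, and each costs $\min(\Delta_{i-1},N)(\log N)^{O(L)}$ time. The leaves are the actual states, so this proves both bounds. ∎

## 4 The Run data structure

In this section we prove Theorem 3. We write $\pi'$ and $d'$ for shortest paths and distances in $P'$, and $\pi$ and $d$ for those in $P$. The angles $\theta_v$ refer to $P'$. By gluing the inserted barriers shut, we regard each point of $P'$ also as a point of $P$.

A *new corner* is a reflex corner of $P'$ that lies in the interior of $P$. It lies at the tip of an inserted barrier, and each tip carries at most one reflex corner. So there are at most $k$ new corners.

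**Lemma 7.** *For $p,s\in P'$, we have $d'(p,s)=d(p,s)$ if and only if $\pi'(p,s)$ bends at no new corner.*

*Proof.* Consider $\pi'(p,s)$ as a path in $P$. If it bends at a new corner, then it bends in the interior of $P$ and can be shortened. Any other bend lies on $\partial P$. The wedge of $P'$ at such a corner is part of the wedge of $P$ there, so the angle of the bend is the same in both polygons. Thus, if there is no bend at a new corner, the path is locally shortest in $P$. By (G1) it is then shortest in $P$. ∎

For a new corner $v$ and a point $p\ne v$, the *shadow* of $v$ seen from $p$ is
$$\sigma_p(v)=\{y\in\partial P' : \pi'(p,y)\text{ bends at }v\}.$$

**Lemma 8.** *The shadow $\sigma_p(v)$ depends on $p$ only through $\theta_v(p)$. If it is nonempty, it is an arc that either starts immediately after $v$ or ends immediately before $v$.*

*Proof.* By (G2), the shadow consists of the points $y$ with $\theta_v(y)<\theta_v(p)-\pi$ and those with $\theta_v(y)>\theta_v(p)+\pi$. All angles lie in $[0,2\pi]$, so only one of these cases can occur. The claim follows from the monotonicity of $\theta_v$. ∎

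We call these two kinds of shadows *forward* and *backward*, respectively.

**Computing the runs.** We build a balanced binary tree on the new corners, sorted along $\partial P'$. The corners below a node form a *canonical set*. For every canonical set $K$, with first corner $g$ and last corner $h$, we call the following shadows *canonical*:
$$\sigma_g(v)\ \text{ for }v\in K\setminus\{g\},\qquad\text{and}\qquad\sigma_h(v)\ \text{ for }v\in K\setminus\{h\}.$$
There are $O(k\log N)$ canonical shadows. We cut the list $S'$ between two consecutive sites $s$ and $t$ if

1. $s$ and $t$ are not two consecutive sites of $S$, or
2. the arc $[s,t]$ contains a new corner, or
3. some canonical shadow contains exactly one of $s$ and $t$.

An inserted site never counts as a site of $S$. The runs are the resulting intervals.

Each site update, each new corner, and each canonical shadow causes $O(1)$ cuts. We find the cuts of the first two kinds by searching for a boundary position in $S'$. For a shadow, Lemma 8 lets us binary search over the sites in cyclic order from its corner, where each step compares two angles. So there are $O(k\log N)$ runs, and we compute them in $\tilde O(k)$ time.

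**Answering a query within a run.** Let $I$ be an interval within a run, and let $q\in P'$. If $I$ has only one site, we return it. Otherwise, let $a$ and $b$ be its first and last site. By rules 1 and 2, $I$ is also an interval of $S$, and $[a,b]$ contains no new corner. By Lemma 8, every shadow of a new corner therefore meets $[a,b]$ in a prefix or a suffix, which may be empty or the whole arc.

The following lemma is the reason for rule 3. Note that the runs were chosen without knowing $q$.

**Lemma 9.** *There are only $O(\log N)$ new corners $v\neq q$ for which $\sigma_q(v)$ contains exactly one of $a$ and $b$.*

*Proof.* We count the corners whose shadow contains $a$ but not $b$. The other case is symmetric, using last corners of canonical sets instead of first corners.

The path $\pi'(q,a)$ bends at all of these corners. Let $u_1,\dots,u_t$ be their order along this path. Each shadow $\sigma_q(u_j)$ is a forward shadow, because a backward shadow would reach $b$ before $a$. So it runs forward from $u_j$ through $a$, and it ends before $b$. The path $\pi'(q,u_{j+1})$ bends at $u_j$, so $u_{j+1}\in\sigma_q(u_j)$. As $u_{j+1}\notin[a,b]$, it lies between $u_j$ and $a$. Hence, going forward from $b$, we meet $u_1,\dots,u_t,a$ in this order.

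Assume that $t\ge2$. The new corners on the arc $[u_1,u_t]$ form at most two intervals in the linear order on $\partial P'$. So they are the union of $O(\log N)$ canonical sets, each of which spans a subarc of $[u_1,u_t]$. We show that each of these sets contains at most one $u_j$, which proves the lemma.

Suppose that such a set $K$ contains two of them. Then it contains two consecutive ones, $u_j$ and $u_{j+1}$. Let $g$ be the first corner of $K$. We claim that $\pi'(g,u_{j+1})$ passes through $u_j$. This is clear if $g=u_j$. Otherwise $j>1$, and going forward from $u_j$ we meet $u_{j+1}$, then $u_1$, and then $g$, which may equal $u_1$. By (G2),
$$\theta_{u_j}(u_{j+1})\le\theta_{u_j}(u_1)\le\theta_{u_j}(g).$$
The path $\pi'(u_1,u_{j+1})$ is part of $\pi'(q,a)$, so it bends at $u_j$. Thus the first two angles differ by more than $\pi$. Then so do the first and the third, and $\pi'(g,u_{j+1})$ bends at $u_j$. This proves the claim.

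It follows that $\pi'(g,u_{j+1})$ and $\pi'(q,u_{j+1})$ both end with $\pi'(u_j,u_{j+1})$. By Lemma 8, $\sigma_q(u_{j+1})$ equals the canonical shadow $\sigma_g(u_{j+1})$. This shadow contains $a$ but not $b$, so rule 3 cuts between two sites of $I$. This contradicts that $I$ lies within a run. ∎

The *apex* of a site $s\in I$ is the last new corner at which $\pi'(q,s)$ bends, or $q$ if there is no such corner.

**Lemma 10.** *The sites of $I$ have $O(\log N)$ distinct apexes, and the sites with a given apex form an interval. We can compute these intervals in $\tilde O(1)$ time.*

*Proof.* Let $C(s)$ be the set of new corners $v$ with $s\in\sigma_q(v)$. The apex of $s$ is the element of $C(s)$ farthest from $q$, or $q$ if $C(s)$ is empty. Conversely, the apex determines $C(s)$. An apex $v\ne q$ means that $C(s)$ consists of $v$ and the new corners at which $\pi'(q,v)$ bends.

Every shadow meets $I$ in a prefix or a suffix. So if two sites have the same set $C$, then all sites between them have this set too. By Lemma 9, only $O(\log N)$ shadows contain some but not all sites of $I$. Hence, $C(s)$ changes $O(\log N)$ times along $I$.

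By Lemma 7, the apex of $s$ is the first vertex $p$ of $\pi'(q,s)$, counting $q$, with $d'(p,s)=d(p,s)$. This equality also holds at all later vertices. So we find the apex by a binary search along the path. We then find the intervals one after another, each by a binary search over the ranks. ∎

*Proof of Theorem 3.* Let $J$ be one of the intervals of Lemma 10, and let $v$ be its apex. By Lemma 7, every $s\in J$ satisfies
$$w(s)+d'(q,s)=d'(q,v)+w(s)+d(v,s).$$
The sites of $J$ form an interval of $S$ and have the same order in $S$ and $S'$. So the range query $(v,J)$ in the old structure returns the nearest neighbor of $q$ among $J$ in $P'$, with ties broken correctly. We compare the $O(\log N)$ candidates by their weighted distances in $P'$, and return the first best one. This takes $O(Q\log N)+\tilde O(1)$ time.

The algorithm uses $q$ only in primitives, in comparisons of distances, and as the query point of an old query. All other arguments of the old queries are corners and ranks. So it is algebraic in $q$. In particular, the description complexity does not grow with the depth of the recursion. ∎

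## 5 The Sweep data structure

In this section we prove Theorem 4. The polygon $P$ and the list $S$ are fixed, and a *run query* is a range query within one run.

We build a balanced binary tree $\mathcal T$ whose leaves are the runs, in order. Fix an internal node $\nu$. Let $S_\nu$ be the set of sites below it, and let $S_\ell$ and $S_r$ be the sets of its left and right child. Let $a$ and $b$ be the first and last site of $S_\nu$. A site $s$ *owns* a point $x$ if $s=\mathrm{NN}(x,S_\nu)$, and a run owns $x$ if one of its sites does. Our goal is to decide, with two run queries, which child contains the owner of a query point.

### 5.1 Sweeping with shortest paths

For $z$ on the arc $[b,a)$, let $\gamma_z=\pi(a,z)$, directed from $a$ to $z$. As $z$ moves forward from $b$, this path sweeps away from the sites of $S_\nu$. We first record the usual Monge property of shortest paths (see, e.g., [16]).

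**Lemma 11.** *If $s$ precedes $t$ in $S_\nu$, then $f_s-f_t$ is nondecreasing along $\gamma_z$. Consequently, the rank of the owner is nondecreasing along $\gamma_z$.*

*Proof.* Let $x$ precede $y$ on $\gamma_z$. By (G4), the paths $\pi(s,y)$ and $\pi(t,x)$ meet. Exchanging their ends at a common point gives
$$d(s,x)+d(t,y)\le d(s,y)+d(t,x),$$
which is the first claim. If $t$ owns $x$, then $f_s(x)>f_t(x)$ for every earlier site $s$. This remains true at $y$, so no earlier site owns $y$. ∎

For a run $G\subseteq S_\nu$, let
$$Z_G=\{z\in[b,a) : G\text{ owns a point of }\gamma_z\}.$$

**Lemma 12.** *The set $Z_G$ is an initial part of the arc $[b,a)$, possibly empty.*

*Proof.* Let $z$ precede $z'$ on $[b,a)$, and suppose that $s\in G$ owns a point $x'$ of $\gamma_{z'}$. By (G3), we have $s\in P[a,z]$ and $\gamma_{z'}\subseteq P[z,a]$. So $\pi(s,x')$ contains a point $x$ of $\gamma_z$. For every site $t$, the triangle inequality gives
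$$f_t(x)-f_s(x)\ge f_t(x')-f_s(x').$$
Hence, $s$ also owns $x$. ∎

At node $\nu$, we store the set $Z_G$ for each run $G\subseteq S_\nu$. It is represented by its endpoint and one bit that tells whether the endpoint is included. These sets are nested. For the runs of $S_\ell$ we also store the suffix unions of the sets $Z_G$, and for the runs of $S_r$ the prefix unions. Given $z$, binary searches then find

- the last run $G_\ell\subseteq S_\ell$ with $z\in Z_{G_\ell}$, and
- the first run $G_r\subseteq S_r$ with $z\in Z_{G_r}$.

If one of these does not exist, then the other child contains the owners of all points of $\gamma_z$. Otherwise, these two runs decide between the children.

**Lemma 13.** *Suppose that $G_\ell$ and $G_r$ exist, and let $q\in\gamma_z$. The owner of $q$ lies in $S_\ell$ if and only if $f_{G_\ell}(q)\le f_{G_r}(q)$.*

*Proof.* Suppose that the owner of $q$ lies in $S_\ell$. Let $s$ be the last site of $S_\ell$ that owns a point of $\gamma_z$, so $s\in G_\ell$. By Lemma 11, $s$ owns a point $y$ that equals $q$ or follows $q$ on $\gamma_z$. For every $t\in S_r$ we have $f_s(y)\le f_t(y)$, and thus $f_s(q)\le f_t(q)$, again by Lemma 11. So $f_{G_\ell}(q)\le f_{G_r}(q)$.

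Now suppose that the owner of $q$ lies in $S_r$. Let $t$ be the first site of $S_r$ that owns a point of $\gamma_z$, so $t\in G_r$. It owns a point $x$ that equals $q$ or precedes $q$. Since ties go to the earlier site, $f_s(x)>f_t(x)$ for every $s\in S_\ell$. By Lemma 11, $f_s(q)>f_t(q)$ as well. So $f_{G_\ell}(q)>f_{G_r}(q)$. ∎

To apply this lemma, we need a path $\gamma_z$ through $q$. We say that $\nu$ *encloses* $q$ if $q\in P[a,b]\setminus\pi(a,b)$.

**Lemma 14.** *In $\tilde O(1)$ time we can either find $z\in[b,a)$ with $q\in\gamma_z$, or conclude that $\nu$ encloses $q$. At each depth of $\mathcal T$, at most one node encloses $q$.*

*Proof.* If $d(a,q)+d(q,b)=d(a,b)$, then $q\in\pi(a,b)$ and we take $z=b$. Assume that this is not the case, so in particular $q\neq a$. If $q\in\partial P$, let $z=q$. Otherwise, extend the last edge of $\pi(a,q)$ until it first meets $\partial P$, and let $z$ be that point. By (G1), we have $q\in\pi(a,z)$ and $z\ne a$. If $z\in[b,a)$, we are done. If not, then $z\in[a,b]$, so $q\in P[a,b]$ by (G3), and $\nu$ encloses $q$.

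Two nodes of the same depth span disjoint arcs $[a,b]$ and $[a',b']$. By (G3), $P[a',b']\subseteq P[b,a]$, and $P[b,a]$ is disjoint from $P[a,b]\setminus\pi(a,b)$. So they cannot both enclose $q$. ∎

### 5.2 Analysis

**Query time.** We compute $\mathrm{NN}(q,S_\nu)$ recursively. At a leaf we use a run query. At an internal node we apply Lemma 14. If it reports that the node encloses $q$, we recurse into both children and return the better answer, preferring the left one in case of a tie. Otherwise, we find $G_\ell$ and $G_r$, perform at most two run queries, and recurse only into the child that contains the owner (Lemma 13).

An arbitrary interval is the union of at most two partial runs and the sets $S_\nu$ of $O(\log N)$ disjoint subtrees. We use run queries for the former and the recursion for the latter. By Lemma 14, the recursion branches at $O(\log N)$ nodes in total. So it visits $O(\log N)$ downward paths, and hence $O(\log^2N)$ nodes. The query time is
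$$T'=O(T\log^2N)+\tilde O(1).$$
The algorithm uses $q$ only in primitives, in run queries, in comparisons of distances, and in comparisons of $z$ with stored boundary points. So it is algebraic in $q$.

**Construction time.** We process $\mathcal T$ bottom up. When we reach $\nu$, its children are complete. We can therefore find the owner of any point in $O(T')$ time, by querying both children.

Let $G$ be the $j$-th run of $S_\nu$. For $z\in[b,a)$ and $0\le\lambda\le d(a,z)$, let $\phi_z(\lambda)$ be the index of the run that owns the point at distance $\lambda$ from $a$ on $\gamma_z$. We represent $z$ by its arc length from $b$. Then we can evaluate $\phi_z(\lambda)$ in $O(T')$ time by an algorithm that is algebraic in $z$ and $\lambda$. By Lemma 11, $\phi_z$ is nondecreasing.

We have $z\in Z_G$ if and only if the sets $\{\lambda:\phi_z(\lambda)\le j-1\}$ and $\{\lambda:\phi_z(\lambda)\le j\}$ differ. By Lemma 1, we can test this in $O(T'^2)$ time, by an algorithm that is algebraic in $z$. By Lemma 12, the outcome of the test is monotone in $z$. A second application of Lemma 1 thus computes $Z_G$ in $O(T'^4)$ time.

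Each run lies below $O(\log N)$ nodes, so the total construction time is $O(rT'^4\log N)=\tilde O(rT^4)$.

**Space usage.** Each node uses constant space for each run below it, which is $O(r\log N)$ in total. This completes the proof of Theorem 4.

## 6 A lower bound for interior sites

We now allow unweighted sites in the interior of $P$. In the *strip problem*, we are given $n$ points and $n$ strips, each bounded by two parallel lines that contain none of the points. We must decide whether some strip contains some point.

Hopcroft's problem asks whether one of $n$ points lies on one of $n$ lines. For integer input it is a special case of the strip problem: replace the line $\alpha x+\beta y=\gamma$ by the strip $|\alpha x+\beta y-\gamma|\le1/2$. Hopcroft's problem can be solved in $O(n^{4/3})$ time [9], and Erickson [12] proved a matching lower bound for a restricted class of algorithms. It has been used before as evidence of hardness for visibility queries [14].

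**Hypothesis 15.** *For no $\delta>0$ can the strip problem be solved in $O(n^{4/3-\delta})$ time.*

For insertion-only structures we use the standard device of undoing operations (see, e.g., [1]).

**Theorem 16.** *Assume Hypothesis 15, and fix $\delta>0$ and $c\ge1$. Consider a data structure for $n$ sites in the interior of a rectangle that has preprocessing time $O(n^{4/3-\delta})$ and returns $c$-approximate geodesic nearest neighbors.*

1. *It cannot support barrier insertions and queries in $O(n^{1/3-\delta})$ worst-case time.*
2. *It cannot support barrier insertions, barrier deletions, and queries in $O(n^{1/3-\delta})$ amortized time, even if all operations are known in advance.*

*Proof.* Take an instance of the strip problem, and scale and translate it so that the points lie in $[0,1]^2$. We treat the strips with slope in $[-1,1]$; the others are handled by exchanging the axes. We discard strips that miss the unit square. A line of such a slope that meets the square crosses the $y$-axis within $[-1,2]$. So we can translate bounding lines, without changing which points a strip contains, until all of them cross the $y$-axis within $[-2,3]$.

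Let $M=5c$. We build the data structure on the points, in the rectangle
$$[-1,M+1]\times[-M-5,M+5].$$
To test a strip, we insert two barriers along its bounding lines, from $x=-1$ to $x=M$. They form a corridor that is open only at its right end. We then query the point $q$ on the $y$-axis midway between the two barriers.

A site in the strip is visible from $q$, at distance at most $\sqrt{10}<4$. A path from $q$ to any other site has to leave the corridor, so its length is at least $M>4c$. Hence, the strip contains a site if and only if it contains the site returned by the query.

Afterwards we restore the rectangle. In case 2 we delete the two barriers. In case 1 we record all memory cells that the three operations overwrite, and restore them in time proportional to the running time of these operations. In both cases we solve the strip problem in $O(n^{4/3-\delta})$ time, which contradicts the hypothesis. ∎

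In case 1, the reduction also answers online strip emptiness queries, with the same preprocessing. So near-linear preprocessing together with worst-case time $O(n^{1/2-\delta})$ for interior sites would improve polynomially on the query time that partition trees [8] give for strips.

## 7 Concluding remarks

Under Hypothesis 15, the position of the sites decides whether subpolynomial worst-case time is possible in a changing polygon. The main open question is whether amortization gives subpolynomial time for interior sites when barriers are only inserted. Our reduction does not apply there, since it has to remove each corridor after use. Our upper bound does not apply either. A canonical shadow cuts a list of boundary sites in $O(1)$ places, whereas the segments that bound $k$ shadows can cut a set of interior sites into $\Theta(k^2)$ cells.

Two questions remain for boundary sites. Can updates and queries both take polylogarithmic time? And can barriers be deleted online? Lemma 7 relies on the old polygon containing the new one, so online deletions seem to need a different idea.
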